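\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\title{On the existence and location of the phase transition
in the anisotropic diffusive system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anisotropic diffusive system is the Langevin equation of randomly
driven lattice gases. Garrido, Mu\~noz and de los Santos also proposed it
as a critical theory for infinite driving that is free of generic infrared
singularities. Its known properties rest on perturbation theory. We
prove that, with a lattice cutoff across the field, its half-filled
steady state has a phase transition in every dimension $d\ge2$ and at every
coupling: at low temperature it segregates into macroscopic stripes
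parallel to the field. In $d=2$ and at weak coupling we locate the
transition at $\tau=-[1+o(1)]\,g/(4\sqrt\rho)$ and find the coexisting
densities. We also prove that, at all temperatures, the structure factor
has no generic infrared divergence and is discontinuous at the origin. The
critical exponents are not determined.
\end{abstract}
\pacs{64.60.-i, 05.70.Fh}
\maketitle

The driven lattice gas (DLG) \cite{katz,zia} is a half-filled Ising lattice
gas whose particles hop preferentially along an external field. It is the
standard testing ground for phase transitions out of equilibrium.
Simulations show a homogeneous state at high temperature and, at low
temperature, a dense and a dilute stripe parallel to the field.

Two Langevin equations have been used to describe this transition. In the
first \cite{JS}, the leading nonlinearity is a current, and $\beta=1/2$.
The second has no current. It was introduced for random driving
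\cite{RDDS}, and Garrido, Mu\~noz and de los Santos \cite{GMS} arrived at
it for infinite driving and called it the {\it anisotropic diffusive system}
(ADS). They argued that it removes the infrared divergences of their
earlier proposal \cite{viab}, has the observed discontinuity of the
structure factor, and orders with $\beta\approx1/3$ in $d=2$. Some later
simulations supported its use for infinite driving \cite{Ach}. Most favor
the first equation in that case, and the ADS for random driving
\cite{Car,DT}.

The predictions of the ADS come from expansions around the Gaussian theory
\cite{RDDS,PSZ}, which take the ordered phase for granted. Its steady state
is a Gibbs measure with a uniaxial dipolar interaction \cite{Sch,PSZ}. This
interaction changes sign and is not absolutely summable, so the usual contour
estimates and correlation inequalities do not apply directly. For the lattice
gas, the transition has been derived when parallel jumps are
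infinitely fast \cite{fast}, a limit that suppresses the longitudinal
fluctuations. In $d=2$ the static theory of the ADS has reappeared as the
Lifshitz transition of gapless quantum chains, where it is studied by
field theory and numerically \cite{Lif}. The closest rigorous work that we
know \cite{YL} proves symmetry breaking for quantum perturbations of
classical models that order at positive temperature, which a short-range
chain does not. To our knowledge, the ADS has not been shown to
order. Here we prove that it does, and locate the transition.

Let us first fix the setting. The ADS reads
\be
\partial_t\phi=\rho\Delta_\parallel\phi-\Delta_\perp^2\phi
+\tau\Delta_\perp\phi+\frac g{3!}\Delta_\perp\phi^3
+\sqrt2\,\nabla_\perp\cdot\boldsymbol\Xi ,
\label{ADS}
\ee
with $\rho,g>0$ and unit white noise $\boldsymbol\Xi$; the noise amplitude
has been fixed by rescaling $\phi$. The parallel coordinate $x$ is
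continuous. The transverse coordinate $y$ runs over
$\Lambda=\{1,\dots,L\}^D$, $D=d-1$, and $\Delta_\perp$ is the lattice
Laplacian with reflecting walls. The sum $\Upsilon(x)=\sum_y\phi_y(x)$
obeys a noiseless heat equation, so it vanishes in the half-filled steady
state. That state has weight $e^{-\mathcal F}$ \cite{Sch}, where
\be
\mathcal F=\tfrac12\,\phi\cdot Q\phi+\int dx\sum_y
\Big(\frac\tau2\phi_y^2+\frac g{4!}\phi_y^4\Big),\qquad
Q=-\rho\,\partial_x^2(-\Delta_\perp)^{-1}-\Delta_\perp .
\label{F}
\ee
We take $x$ on a ring and send its length to infinity first. The scaling
$x\to\sqrt\rho\,x$, $\phi\to\rho^{-1/4}\phi$ sets $\rho=1$, so
{\it from now on $g$ stands for $g/\sqrt\rho$}.

Divide $\Lambda$ into cubic blocks $B$ of side $\ell$, with $\ell$ and $L$
powers of two, and let $\phi_B$ be the mean of $\phi$ over $B$ at a fixed
$x$. The steady state is {\it disordered} if $\av{\phi_B^2}\le\ell^{-D}$
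for all blocks, for all large $L$. It is {\it segregated into densities
$\pm M$, to accuracy $\ep$}, if there are $\ell_0,\vartheta>0$ independent
of $L$ such that
\be
(\ell/L)^D\sum_B\av{(|\phi_B|-M)^2}\le\ep M^2
\qquad\text{whenever }\ell_0\le\ell\le\vartheta L .
\label{seg}
\ee
For $\ep<1$ this is long-range order up to a finite fraction of the system
size. For $\tau<0$ put
\[
m^2=6|\tau|/g,\qquad m_*^2=m^2-\tfrac32 .
\]
The main results, valid for every $\ep\in(0,1)$, are:
\begin{itemize}
\item[(A)] For every $d\ge2$ and $g>0$, the steady state is disordered for
$\tau\ge0$. For all sufficiently negative $\tau$ it is segregated into
$\pm m$, to accuracy $\ep$.
\item[(B)] In $d=2$ there is $g_0(\ep)>0$ with the following property. If
$g<g_0$, the steady state is disordered for all $\tau\ge-(1-\ep)g/4$,
and it is segregated into $\pm m_*$, to accuracy $\ep$, for all
$\tau\le-(1+\ep)g/4$.
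\item[(C)] In $d=2$ and at low temperature there is a single interface.
For every $g>0$,
\[
\lim_{\tau\to-\infty}\limsup_{L\to\infty}\Big\langle\min_\pm\frac1L\sum_y
\big[\phi_y/m\pm{\rm sgn}(y-\tfrac{L+1}2)\big]^2\Big\rangle=0 .
\]
\item[(D)] Let $\chi$ be a normalized cosine mode with
$-\Delta_\perp\chi=q^2\chi$, $q>0$, and let $S(k,q)$ be the spectral
density of $x\mapsto\chi\cdot\phi(x)$. For all $d\ge2$, $g>0$ and $\tau$
there is $C_0$ independent of $L$ such that
\be
\frac{q^2}{k^2+q^4+C_0q^2}\le S(k,q)\le\frac{q^2}{k^2},\qquad
\av{[\phi_B(x)-\phi_B(0)]^2}\le\frac{2D|x|}{\ell^{\,d}} .
\label{S}
\ee
\end{itemize}
By (D), $S$ does not diverge as $q\to0$ at $k\ne0$, and its behavior at the
origin depends on the direction of approach. The last bound shows that
domains of width comparable to $L$ persist over distances at least of order
$L^d$ along the field. They are therefore stripes.

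Our strategy is to treat $x$ as an imaginary time. We show that a
domain wall at a prescribed place raises the ground-state energy, and that
searching for the wall costs little. Below, $C$ and $c$
are positive constants that depend only on $d$ unless otherwise stated.

Let us set up the variational problem. For $\tau<0$, the potential in
Eq.~(\ref{F}) is $V(\phi)=g(\phi^2-m^2)^2/24$ up to a constant. It satisfies
\be
(|\phi|-m)^2\le4V(\phi)/|\tau|,\qquad
V(\phi+z)\le C[V(\phi)+|\tau|z^2+gz^4].
\label{V}
\ee
By the Feynman-Kac formula, the law of $\phi$ at fixed $x$ is the square of
the ground state, on the hyperplane $\Upsilon=0$, of
\[
H=\sum_{yy'}\big[-\tfrac12(\partial_y-\partial_{y'})^2
+\tfrac12(\phi_y-\phi_{y'})^2-1\big]+\sum_yV(\phi_y).
\]
Here $yy'$ runs over the bonds of $\Lambda$ and
$\partial_y=\partial/\partial\phi_y$. We write $\partial G$ for the gradient
of $G(\phi)$, and $\Gamma(G)=\sum_{yy'}(\partial_yG-\partial_{y'}G)^2$.

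A {\it state} is a pair of random fields $(\phi,v)$ on $\Lambda$, with
$\av{\phi_y^4}$ and $\av{v_y^2}$ finite, such that
\be
\av{f\cdot\partial G(\phi)}=-\av{(f\cdot v)\,G(\phi)}
\label{ibp}
\ee
for all test functions $G$ and all vectors $f$ of zero sum. It is
{\it free} if Eq.~(\ref{ibp}) holds for all $f$. With $u=\phi+v/2$, its
energy is
\be
\E=\tfrac12\sum_{yy'}\av{(u_y-u_{y'})^2}+\sum_y\av{V(\phi_y)} .
\label{E}
\ee
For $f$ of zero sum, Eq.~(\ref{ibp}) gives
\be
\av{(f\cdot u)^2}=\av{(f\cdot\phi)^2}+\tfrac14\av{(f\cdot v)^2}-|f|^2 .
\label{id}
\ee
Replacing $v$ by its conditional mean given $\phi$ can therefore only lower
$\E$. On a hyperplane of fixed $\Upsilon$, that mean is the logarithmic
gradient of the density $p$ of $\phi$, and the energy is
$(\sqrt p,H\sqrt p)$. Thus the steady state minimizes $\E$ among states with
$\Upsilon=0$; call its energy $E_0$. The minimum $E_\Lambda$ over all states
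is attained at a nonrandom value of $\Upsilon$. All terms of
Eq.~(\ref{E}) are nonnegative. The restriction of a state to a subset
$J$ is a state, whose energy we call $\E_J$.

Given a reference energy $E$, a function $F(\phi)$ is {\it admissible} if
$\E-E\ge\av F$ in every state. Convex combinations of admissible functions
are admissible. The first lemma says that maxima almost are. It is a form of
the IMS localization formula \cite{IMS}.

{\it Lemma 1. Let $F+G_j$ be admissible for each $j$ in a finite set, where
the $G_j$ are Lipschitz and $\Gamma(G_j)\le\gamma_j$. For any
$\lambda,p_j>0$, the following function is admissible:}
\[
F+\max_j\big(G_j-\lambda^2\gamma_j/8+\lambda^{-1}\ln p_j\big)
-\lambda^{-1}\ln\textstyle\sum_jp_j .
\]

By mollification we may take the $G_j$ smooth. Put
$G'_j=G_j-\lambda^2\gamma_j/8$, and draw $j$ with probability
$w_j(\phi)\propto p_je^{\lambda G'_j}$. Conditioned on $j$, the pair
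$(\phi,v+\partial\ln w_j)$ is a state. Since $\sum_j\partial w_j=0$, the mean
energy of these states is
\[
\E+\tfrac18\Big\langle\sum_jw_j\Gamma(\ln w_j)\Big\rangle
\le\E+\tfrac{\lambda^2}8\Big\langle\sum_jw_j\gamma_j\Big\rangle .
\]
Hence $F+\sum_jw_jG'_j$ is admissible. By convexity,
$\sum_jw_jG'_j\ge\lambda^{-1}\ln(\sum_jp_je^{\lambda G'_j}/\sum_jp_j)$,
which proves the lemma.

A state cannot simply be reversed inside a domain, because the conservation
law gives control only on the differences of $v$. The second lemma removes
this obstacle. Put
\[
\kappa=|\tau|^{1/2},\qquad\mu=\max(1,\kappa),\qquad a=1/(2\mu),\qquad
\alpha=\mu/m^2 .
\]
In the proofs of segregation we always have $\alpha\le1$, and hence
$g\le6\kappa^2/\mu$. Note that $\alpha\to0$ as $\tau\to-\infty$ at fixed $g$.

{\it Lemma 2. Let $I\subset\Lambda$ be nonempty. For $i\in I$, let $h_i$ be
harmonic off $I$, equal to $1$ at $i$ and equal to $0$ on the rest of $I$.
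Let $\zeta_i$ be independent centered Gaussians of variance $a$, with
$\zeta=0$ off $I$. Then}
\[
\phi'=\phi+\zeta,\qquad v'=v-\sum_{i\in I}(v_i+\zeta_i/a)h_i
\]
{\it is a free state, with $v'_i=-\zeta_i/a$ on $I$, and its energy is at most
$\E+C\alpha\sum_I\av{m^2+\phi_i^2}$.}

To see this, write any $f$ as $f^0+\sum_i(h_i\cdot f)\one_i$. Since
$\sum_ih_i=1$, the vector $f^0$ has zero sum. Integrating by parts in $\phi$
along $f^0$, and in $\zeta$ along the remainder, gives Eq.~(\ref{ibp}) for
$(\phi',v')$. For the energy we use Eq.~(\ref{id}). Subtracting
$\sum v_ih_i$ from $v$ is an orthogonal projection for the Dirichlet form,
and each $h_i$ has Dirichlet form at most $2D$. The part of the energy that
involves $v$ thus grows by at most $D|I|/(4a)$. The rest grows by at most
$Da+ag\av{\phi_i^2}/4+ga^2/8$ per site of $I$. This proves the lemma.

The same construction bounds the cost of half filling. Put a minimizer on one
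half $\Lambda'$ of the box, and an independent mirror image with the
opposite sign on the other half. Let $I$ consist of the two facing layers,
and condition $\zeta$ to have zero sum. For $f$ of zero sum, $f^0$ has zero
sum in each half and $(h_i\cdot f)_i$ has zero sum. So $(\phi',v')$ is a
state with $\Upsilon=0$. The conditioning only reduces the covariance of
$\zeta$, and the estimates above still hold. Including the joining bonds,
\be
E_0\le2E_{\Lambda'}+\sum_{i\in I}\av{\phi_i^2+C\alpha(m^2+\phi_i^2)},
\qquad 2E_{\Lambda'}\le E_\Lambda .
\label{half}
\ee

Let us now prove segregation in $d=2$, where $\Lambda$ is a chain. Let $\xi\ge1$
be the smallest power of two with $\kappa\xi\ge1$, so that
$\mu\le\kappa\xi\le2\mu$. Let $e_n$ be the minimal energy of a chain of $n$
sites. It is superadditive, so $e=\lim e_n/n$ exists and $e_n\le ne$.
Independent Gaussians of mean $m$ and variance $a$ give $e\le C\kappa/\xi$.
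In the appendix we show that cutting the chain gains little energy:
\be
e_n\ge ne-C\kappa\qquad\text{for all }n.
\label{cut}
\ee
In particular, the end site of a minimizer has
$\av V\le e_n-e_{n-1}\le C\kappa$. By Eq.~(\ref{half}), $E_0-Le$ is then
bounded above uniformly in $L$. We take $Le$ as the reference energy.

Let $s_y$ be $\phi_y/m$ truncated to $[-1,1]$, and let site $y$ occupy the
interval $[y-1,y]$. For a real interval $W$, called a window, let $s_W$ be
the mean of $s$ over $W$, and put
\[
P(W)=(1-|s_W|)^2 .
\]
Fix some disjoint intervals of $\ell\ge\xi$ sites. In each, choose a window
$W$ of length $\xi$, and let $J$ be the set of sites that it meets. Drop the
bonds leaving these sets, and apply Eq.~(\ref{cut}) to the remaining pieces.
This gives
\be
\E-Le\ge\sum_W(\E_J-e|J|-C\kappa).
\label{split}
\ee
If a bar denotes the average over $y$ and $y'$ in $W$, then
\be
P(W)\le2\,\overline{(1-|s_y|)^2}+\overline{(s_y-s_{y'})^2}.
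\label{P}
\ee
By Eq.~(\ref{V}), the first term has mean at most $8\xi\E_J/m^2$. By
Eq.~(\ref{id}) and the Schwarz inequality, the second has mean at most
$(2\xi\E_J+2)/m^2$. Therefore
\be
\sigma\sum_W[P(W)-\eta]\quad\text{is admissible for all positions of the
windows},
\label{wall}
\ee
with $\sigma=m^2/(10\xi)$ and $\eta=C\alpha$. The central step is that this
statement survives when the windows grow to any size.

{\it Lemma 3. Suppose that (\ref{wall}) holds for windows of length $\xi$.
Suppose also that $\Gamma(s_W)\le C/(r|W|)$ for $|W|\ge\xi$, where
$\sigma r\xi\ge1$. Then (\ref{wall}) holds for the whole intervals of length
$\ell$, with $\eta$ increased by $C(\sigma r\xi)^{-1/5}$, uniformly in $\ell$.}

We double one window at a time, keeping the terms of the others in the
function $F$ of Lemma 1. Given $W'=[z,z+2t]$, let $W_j$ be the window of
length $t$ that starts at $z+jt/n$, for $j=0,\dots,n$. The number $s_{W'}$ is
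the mean of $s_{W_0}$ and $s_{W_n}$, and sliding a window of length $t$
changes $s_W$ at a rate at most $2/t$. So some $j$ has
$|s_{W_j}-s_{W'}|\le1/n$, and $\max_jP(W_j)\ge P(W')-2/n$. Apply Lemma 1 with
$G_j=\sigma P(W_j)$, $p_j=1$, $\gamma_j=C\sigma^2/(rt)$ and
$\lambda=n^2/\sigma$. The value of $\eta$ for this window grows by at most
\[
\frac2n+\frac{\ln(n+1)}{n^2}+\frac{Cn^4}{\sigma rt}\le C(\sigma rt)^{-1/5},
\qquad n=\lceil(\sigma rt)^{1/5}\rceil .
\]
The sum over $t=\xi,2\xi,4\xi,\dots$ is geometric, which proves the lemma.

Here $\Gamma(s_W)\le4/(m^2|W|)$, so we may take $r=m^2$. For small $\alpha$,
we apply the lemma to all $L/\ell$ blocks and evaluate in the steady state:
\be
\frac\ell L\sum_B\av{P(B)}\le C\alpha^{2/5}
+\frac{E_0-Le}{\sigma}\,\frac\ell L .
\label{blocks}
\ee
Moreover $|\phi_y-ms_y|\le||\phi_y|-m|$. The mean square of the latter,
averaged over $y$, is at most $4E_0/(|\tau|L)\le C\alpha m^2+O(1/L)$. Thus
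Eq.~(\ref{seg}) holds with $M=m$ whenever $\alpha$ is small enough. This
gives the ordered side of (A) in $d=2$. In the appendix we refine the
estimates so that they reach every $m^2>3/2$ at weak coupling, which gives
the ordered side of (B).

For (C), let $L\to\infty$ and then $\tau\to-\infty$, so that $\xi=1$. The end
site of a minimizer has $\av{\phi^2}=m^2[1+o(1)]$, so Eq.~(\ref{half}) gives
$E_0-Le\le2m^2[1+o(1)]$. If a unit window meets two sites, then
\[
\E_J\ge\av{\tfrac12(\phi_y-\phi_{y'})^2-1+V(\phi_y)+V(\phi_{y'})}
\ge2m^2[\av{P(W)}-o(1)],
\]
because $V/m^2\to\infty$ unless $\phi/m\to\pm1$. The final bound also holds if
it meets one site. So (\ref{wall}) holds with $\sigma=2m^2$ and $\eta=o(1)$.

Fix $N=L/\ell$, and consider the windows of length $\ell$ whose ends are
multiples of $\ell/N$. By Lemma 3, (\ref{wall}) holds for any two disjoint
ones. Their number does not depend on $L$, and $\Gamma(s_W)\to0$ as
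$L\to\infty$. Lemma 1 therefore gives
\[
\av{\max[P(W)+P(W')]}\le1+o(1),
\]
where the maximum is over disjoint pairs. Since $\Upsilon=0$, the mean of $s$
over $\Lambda$ is $o(1)$ in mean square. By sliding, some window $W_0$ then has
$P(W_0)\ge1-C/N-o(1)$. Hence the largest $P(W)$ among windows disjoint from
$W_0$ has mean at most $C/N+o(1)$. For large $N$ it follows that, with high
probability, $s_W$ stays close to a single value $\pm1$ on each side of
$W_0$. Half filling forces the two signs to differ and $W_0$ to lie near the
center. Letting $N\to\infty$ proves (C).

Let us turn to $d\ge3$, with $\tau\to-\infty$ and reference energy
$E_\Lambda$. Modify Lemma 2 by setting $\phi'_i=m+\zeta_i$ and
$v'_i=-\zeta_i/a$ on $I$, and $\phi'=\phi$ and $v'=v-\sum v_ih_i$ off $I$.
The same integration by parts shows that this is a state. Since
$(\phi-m)^2/2\le4m^2+4V/|\tau|$, comparing its energy with $E_\Lambda$ shows
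that
\[
\sum_IV-\frac{8D}{|\tau|}\sum_{I_1}V-Cm^2|I|
\]
is admissible, where $I_k$ is the set of sites within distance $k$ of $I$.
Apply this to $I_0,I_1,\dots$ and average with weights $2^{-k-1}$. For
$|\tau|\ge16D$ we obtain the admissible function
\be
\tfrac12\sum_{i\in I}V(\phi_i)-Cm^2|I| .
\label{well}
\ee
Used in $\Lambda'$, together with Eq.~(\ref{half}), it gives
$E_0-E_\Lambda\le Cm^2L^{D-1}$. Used with $I=\Lambda$, it then shows that the
site average of $\av{(|\phi_y|-m)^2}$ in the steady state is at most
$Cm^2/|\tau|$.

Next, let $\partial A$ be the set of bonds leaving $A\subset\Lambda$. Apply
Lemma 2 at their endpoints, and reverse the sign of $(\phi',v')$ on $A$.
The result is a state, because $(\phi',v')$ is free. The reversal changes the
energy by $2\sum_{\partial A}\av{u'_yu'_{y'}}
=2\sum_{\partial A}\av{\phi_y\phi_{y'}}$. Hence
\[
\sum_{\partial A}[-2\phi_y\phi_{y'}-C\alpha(m^2+\phi_y^2+\phi_{y'}^2)]
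\]
is admissible. Form its convex combination with (\ref{well}), giving the
latter the weight $|\tau|^{-1/2}$. In units of $m^2$, the resulting term for
a bond tends to $+\infty$ unless $\phi_y/m$ and $\phi_{y'}/m$ both approach
$\pm1$. If they do, it is at least $-2s_ys_{y'}-o(1)$. For large $|\tau|$,
therefore,
\[
G_A=2m^2\sum_{\partial A}\big[\tfrac34-2\max(0,s_ys_{y'})\big]
\]
is admissible, and $\Gamma(G_A)\le Cm^2|\partial A|$.

We can now count contours as Peierls did. At most $C^n$ minimal cuts of $n$
bonds separate two given sites. Indeed, such a cut is connected through
shared plaquettes \cite{Timar}. It also passes within distance $Cn^2$ of one
of the two sites, because its smaller side is connected and, by
isoperimetry, has at most $Cn^2$ sites.

Take $N$ pairs of sites joined by bond-disjoint paths. Consider all
$\partial A$ that are disjoint unions of minimal cuts, each of which
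separates one of the pairs. With $p_A=e^{-c_1|\partial A|}$ and $c_1(d)$
large, the sum of $p_A$ over these boundaries is at most $e^N$. By Lemma 1
with $\lambda=1/m$,
\[
\max_A[G_A-(C+c_1m)|\partial A|]-mN
\]
is admissible. Suppose that $N_-$ of the pairs have opposite signs of $\phi$.
Split the set of bonds where the sign changes into disjoint minimal cuts,
and keep those that separate a pair. Their union $\partial A$ has at least
$N_-$ bonds, and $G_A=\frac32m^2|\partial A|$. So $m^2N_--mN$ is admissible
for large $m$, and in the steady state
\[
\av{N_-}\le N/m+CL^{D-1}.
\]
The pairs at distance $j$ along an axis fall into $j$ classes with
bond-disjoint segments. Changing one coordinate at a time, we conclude that
two random sites of a random block have opposite signs with probability at
most $C(1/m+\ell/L)$. Together with the bound on $|\phi_y|-m$, this is
Eq.~(\ref{seg}).

Let us now prove disorder, in any $d\ge2$. We use the method of
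Refs.~\cite{BL,HS}, and let the Dirichlet form compensate for the lack of
convexity, as in Ref.~\cite{BJS}. We work on a long ring with a fine mesh in
$x$; the bounds are uniform in both. Gradients now refer to the whole field,
within the subspace $\Upsilon=0$, and $\int$ includes the sum over $y$. Given
$f$, solve $(-\partial^2+\partial\mathcal F\cdot\partial)G=f\cdot\phi$ and put
$X=\partial G$. Integration by parts gives
\be
\av{(f\cdot\phi)^2}=\av{f\cdot X}
=\av{|\partial X|^2}+\av{X\cdot(Q+\tau+g\phi^2/2)X}.
\label{HS}
\ee
It suffices to bound the last expression below by $\av{X\cdot QX}/2$. The
Schwarz inequality then bounds the covariance by $2Q^{-1}$. At equal $x$,
$Q^{-1}$ is one half of the identity on zero-sum vectors, so
$\av{\phi_B^2}\le\ell^{-D}$. For $\tau\ge0$ the lower bound is immediate. Let
then $-(1-\ep)g/4\le\tau<0$, and fix a small $\eta>0$.

For a point $z=(x,y)$, consider the zero-sum field
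$\psi(x')=(e^{|x'-x|\Delta_\perp}-e^{R\Delta_\perp})\one_y$ for $|x'-x|\le R$,
extended by zero. Mode by mode one finds $\psi\cdot Q\psi\le2$. Also
$\psi(z)\to1$ as $R,L\to\infty$, uniformly in $y$. Replace the exponentials by
Taylor polynomials of high degree. We obtain a bounded field $\psi$,
supported in a box $\mathcal N_z$ whose size depends only on $\eta$, with
\[
\psi(z)\ge1-\eta,\qquad 2\psi(z)^2\le\psi\cdot Q\psi\le2+\eta .
\]
The lower bound on $\psi\cdot Q\psi$ follows from $Q^{-1}(z,z)\le1/2$.

Put $N_z=\int_{\mathcal N_z}\phi^2$. Since there is only one continuous
coordinate, every $z'\in\mathcal N_z$ satisfies
\[
X(z)^2\le2X(z')^2+C_\eta\int_{\mathcal N_z}
[(\partial_xX)^2+(\nabla_\perp X)^2].
\]
Average over $z'$ with weight $\phi(z')^2/N_z$, multiply by $\min(1,gN_z)$,
and integrate over $z$. As $(-\Delta_\perp)^{-1}\ge1/(4D)$, we get
$\int\min(1,gN_z)X^2\le C_\eta X\cdot(Q+g\phi^2)X$. So there is $c_\eta>0$
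such that, for any $M\ge1$ and small enough $g$,
\be
\tfrac12X\cdot(Q+g\phi^2)X\ge g\int\Pi_zX(z)^2,\qquad
\Pi_z=\min\{M,\tfrac12(1-\eta)\phi(z)^2+c_\eta N_z\}.
\label{borrow}
\ee

Condition the steady state on a line $\phi+t\psi$. For small $g$ we have
$d^2\mathcal F/dt^2\ge1$. Hence the variance of a function is at most the mean
square of its $t$ derivative \cite{BL}, and $\av{(t-t_0)^2}\le1$, where $t_0$
is the mode. We claim that the conditional mean of $\Pi_z$ is at least
$1/4-C\eta$, for $M$ large and $g$ small. There are two cases.
If $N_z(t_0)$ exceeds a large constant depending on $\eta$, then
$c_\eta N_z\ge1$ with probability at least $1/2$, which suffices. Otherwise,
$d^2\mathcal F/dt^2=\psi\cdot Q\psi+O(g)$ for bounded $t-t_0$. Then, as
$g\to0$, the law of $\phi(z)$ approaches a Gaussian of variance
$\psi(z)^2/(\psi\cdot Q\psi)\ge1/2-C\eta$. Whatever the mean of that Gaussian,
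the claim follows.

Since $\Pi_z\le M$, on each line we have
$\av{\Pi_zX(z)^2}\ge(1/4-C\eta)\av{X(z)^2}-C_{\eta,M}{\rm Var}\,X(z)$. For
small $g$, it follows that
\[
\av{|\partial X(z)|^2}+g\av{\Pi_zX(z)^2}\ge g(1/4-C\eta)\av{X(z)^2}.
\]
If $C\eta<\ep/4$, this outweighs the term with $\tau$ in Eq.~(\ref{HS}).
Together with Eq.~(\ref{borrow}), it proves the disordered side of (B).

It remains to prove (D). Let $|n\rangle$ be the eigenstates of $H$ at
$\Upsilon=0$, with excitation energies $\omega_n$. For a linear function $G$
put $c_n=|\langle n|G|0\rangle|^2$. The double commutator $[G,[H,G]]=\Gamma(G)$
gives the usual sum rule $\sum_n\omega_nc_n=\Gamma(G)/2$. Therefore
\[
\sum_n\frac{2\omega_nc_n}{\omega_n^2+k^2}\le\frac{\Gamma(G)}{k^2},\qquad
2\sum_nc_n(1-e^{-\omega_n|x|})\le|x|\,\Gamma(G).
\]
With $G=\chi\cdot\phi$ and $G=\phi_B$, respectively, these are the upper
bounds in Eq.~(\ref{S}). For the lower bound, let $f$ be the normalized
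Fourier mode on a finite ring. Integration by parts gives
$\av{(f\cdot\phi)(f\cdot\partial\mathcal F)}=1$, so by the Schwarz inequality
\[
S^{-1}\le\av{(f\cdot\partial\mathcal F)^2}
=k^2/q^2+q^2+\tau+\tfrac g2\sum_y\chi_y^2\av{\phi_y^2}.
\]
Here $\chi_y^2\le(2/L)^D$. The site average of $\av{\phi_y^2}$ is bounded
uniformly in $L$, because Gaussians of variance $1/2$ conditioned on
$\Upsilon=0$ give $E_0=O(L^D)$. This proves (D).

Some comments on the scope of these results are in order.
(i) The value $-g/4$ is the one-loop shift of the critical point. Result (B)
shows that it is exact to leading order in $d=2$, although the Gaussian fixed
point is unstable there.
(ii) Outside a window of width $o(g)$, the coexisting densities follow the
shifted Landau law $m_*^2=(6/g)(-\tau-g/4)$. Any nonclassical behavior, such as
$\beta\approx1/3$, is confined to that window. We do not prove that the
window contains a single transition point, or that the transition is
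continuous.
(iii) The results concern Eq.~(\ref{ADS}) with a transverse cutoff. They do
not show that the infinitely driven lattice gas obeys this equation.
(iv) In $d=2$, $H$ is a lattice version of the Lifshitz theory of
Ref.~\cite{Lif}. Results (A)--(C) prove phase separation in the ground state
of this quantum chain at zero magnetization.

In summary, the ADS has a stripe-forming transition in every $d\ge2$ and
at every coupling. In $d=2$, its position and the coexisting densities are
now known to leading order at weak coupling (see the table). The two
properties of the structure factor asserted in Ref.~\cite{GMS} hold beyond
perturbation theory, at all temperatures. A natural next step is to reduce the
error in Eq.~(\ref{cut}) far enough to remove the transverse cutoff.

\bigskip
\centerline{\bf Appendix.}
\medskip

Let us first prove Eq.~(\ref{cut}). We use doubling by reflection, a familiar
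device in the calculus of variations. Put $\delta_N=\min_{k\le N}(e_k-ke)$,
and let $n$ attain the minimum. It suffices to show that
\be
\delta_{2N}\le2\delta_N+C\kappa .
\label{double}
\ee
Indeed, if $\delta_N<-C\kappa$ for some $N$, iteration would contradict
$e_k/k\to e$. If $n\le\xi+1$, then $\delta_N\ge-ne\ge-C\kappa$, and
Eq.~(\ref{double}) follows from $\delta_{2N}\le\delta_N$.

Otherwise, take a minimizer on $n$ sites, and let $J$ be its last $\xi+1$
sites. By the choice of $n$,
\be
\E_J\le e_n-e_{n-|J|}\le e|J|\le C\kappa .
\label{end}
\ee
Put $\theta_y=\min\{1,(n-y)/\xi\}$ and $f=1-\theta$. Denote averages with
weight $f$ by a tilde, as in $\tilde\phi=f\cdot\phi/\sum f$, and note that
$\sum f=(\xi+1)/2$. We modify the state in three steps. Each preserves
$\E_J\le C\kappa$ and leaves all other terms of the energy unchanged.

First, with a centered Gaussian $\zeta$ of variance $a$, let
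\[
\phi\to\phi+\zeta f,\qquad
v\to v-(f\cdot v+\zeta/a)/\textstyle\sum f .
\]
Splitting any vector into a multiple of $f$ and a part of zero sum shows that
the new state is free. It has $f\cdot v=-\zeta/a$. The bond terms grow by
$a/(2\xi)$, and the potential terms are controlled by Eq.~(\ref{V}).

Second, reverse the sign of the whole state at random, correcting $v$ as in
Lemma 1. The square roots of the two probabilities are smooth functions of
$\tilde\phi/m$, chosen so that reversal is certain for $\tilde\phi\le-m/2$ and
impossible for $\tilde\phi\ge m/2$. Since $\Gamma(\tilde\phi)\le4/\xi^3$, this
costs at most $C/(m^2\xi^3)$. It adds at most $C/(m\xi)^2$ to
$\av{\tilde v^2}$.

Now $\tilde\phi\ge-m/2$, so $|\tilde\phi-m|\le3||\tilde\phi|-m|$. Also
$\av{\tilde v^2}\le C\mu$. By Eq.~(\ref{id}), differences of $\phi$ or of $v$
within $J$ have mean square at most $C(\xi\E_J+1)\le C\mu$. By Eq.~(\ref{V}),
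some site of $J$ has $\av{(|\phi_y|-m)^2}\le C$. Together these bounds give
\be
\av{(\phi_y-m)^2}+\av{(u_y-m)^2}\le C\mu\qquad(y\in J).
\label{near}
\ee

Third, and only if $\kappa<1$, take independent centered Gaussians $Z_y$ of
variance $1/2$, and let
\[
\phi_y\to m+\theta_y(\phi_y-m)+\sqrt{1-\theta_y^2}\,Z_y,\qquad
v_y\to\theta_yv_y-2\sqrt{1-\theta_y^2}\,Z_y .
\]
Gaussian integration by parts shows that the state remains free. The field
$u_y-m$ is multiplied by $\theta_y$, so now $u_n=m$. The bond part $K_J$ of
$\E_J$ becomes at most
\be
2K_J+\xi^{-2}\sum_J\av{(u_y-m)^2},
\label{K}
\ee
evaluated before this step, and this is at most $C\kappa$. The potential part
is at most $C\kappa$ by Eqs.~(\ref{V}) and (\ref{near}), because
$V(m+\theta(\phi-m))\le V(\phi)+|\tau|(\phi-m)^2/4$.

Finally, join the state to an independent mirror image. Two independent free
states form a state. The joining bond costs nothing if $\kappa<1$, and at
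most $C\kappa$ otherwise, by Eq.~(\ref{near}). Thus $e_{2n}\le2e_n+C\kappa$,
which proves Eq.~(\ref{double}).

Let us now prove the ordered side of (B). It is enough to consider sequences
$g\to0$ along which $m^2$ has a limit in $(3/2,\infty]$. If the limit is
infinite, then $\alpha\to0$ and $m_*/m\to1$, and Eq.~(\ref{blocks}) applies.
Suppose it is finite, and let constants depend on it. Then $\kappa$, $1/\xi$
and $\sqrt g$ are comparable. For a centered Gaussian $Z$ of variance $1/2$,
\[
\av{V(b+Z)}=g\,[U_0+(b^2-m_*^2)^2/24],
\]
where $U_0$ depends only on $m$. Independent variables $m_*+Z_y$ have
$u\equiv m_*$, so $e\le gU_0$. Divide the chain into cells of $r$ sites, where
$r$ is a power of two, $r\to\infty$ and $r/\xi\to0$. A hat denotes the average
over the cell containing $y$.

The following step is analogous to the one-block estimate of hydrodynamic
limits \cite{GPV}. Take any sequence of states on intervals $J$ with
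$|J|/r\to\infty$ and $\E_J\le Cg|J|$. Let $y$ be uniform in $J$; incomplete
cells are negligible. Fourth moments are bounded, so along a subsequence
$(\hat\phi_y,\phi_y-\hat\phi_y)$ converges in law to some $(Y,Z)$. The bond
terms give $\av{(u_y-\hat u_y)^2}\le Cr^2g\to0$. Use Eq.~(\ref{ibp}) in the
direction $\one_y-\one_{\rm cell}/r$, which leaves $\hat\phi_y$ fixed, and note
that $v_y-\hat v_y=2(u_y-\hat u_y)-2(\phi_y-\hat\phi_y)$. In the limit,
\[
\av{\partial_ZG(Y,Z)}=2\av{Z\,G(Y,Z)},
\]
and $G$ may also depend on the relative position of $y$ in $J$. So $Z$ is a
centered Gaussian of variance $1/2$, independent of $Y$ and of that position.
By Fatou's lemma,
\be
\E_J-gU_0|J|\ge K_J+g|J|\big[\av{(Y^2-m_*^2)^2}/24-o(1)\big].
\label{loc}
\ee
Since the sequence is arbitrary, the $o(1)$ bounds deduced below are uniform.

We next improve the error in Eq.~(\ref{cut}) to $o(\kappa)$. If $n\le\xi+1$,
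then $e_n-ne\ge-o(\kappa)$. This is trivial if $n=o(\xi)$, and otherwise it
follows from Eq.~(\ref{loc}). If $n>\xi+1$, Eq.~(\ref{end}) gives
$\E_J\le gU_0|J|$. Then Eq.~(\ref{loc}) forces
\[
K_J=o(\kappa),\qquad|Y|=m_*,\qquad\E_J=gU_0|J|+o(\kappa).
\]
It also forces equality in Fatou's lemma, so $\phi_y^4$ is uniformly
integrable.

Repeat the three steps, with $a=1/\xi$ and with $m_*$ in place of $m$. The
first two preserve the properties just listed, and give $\av{\tilde v^2}\to0$.
By Eq.~(\ref{id}), differences of $u$ within $J$, and differences of cell
averages of $\phi$, have mean square at most $2\xi K_J+2/r\to0$. Since $f$ is
almost constant on cells, $\tilde\phi-\hat\phi_y\to0$ in mean square. But
$\tilde\phi\ge-m_*/2$, so $Y=m_*$, and $\av{(u_y-m_*)^2}\to0$ uniformly in $J$.
After the third step the bond part is $o(\kappa)$, by Eq.~(\ref{K}). The field
$\phi_y$ still converges to $m_*+Z$, with uniformly integrable fourth power.
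Thus $\E_J$ has changed by only $o(\kappa)$. The joining bond costs nothing, so
Eqs.~(\ref{double}) and (\ref{cut}) hold with $o(\kappa)$ in place of $C\kappa$.

Now redefine $s_y$ as $\hat\phi_y/m_*$ truncated to $[-1,1]$. For a window $W$
of length $\xi$, let $J$ be the union of the cells that it meets. If
$\E_J\le Cg|J|$, Eqs.~(\ref{P}) and (\ref{id}) give
\[
\av{P(W)}\le C\av{(Y^2-m_*^2)^2}+C\xi K_J+o(1).
\]
By Eq.~(\ref{loc}), $\E_J-e|J|\ge(c/\xi)[\av{P(W)}-o(1)]$. For states of larger
energy this is trivial. With the improved Eq.~(\ref{split}), statement
(\ref{wall}) therefore holds with $\sigma=c/\xi$ and $\eta=o(1)$.

The gradient of $s_W$ is constant on cells and bounded by $C/|W|$, so
$\Gamma(s_W)\le C/(r|W|)$. Since $\sigma r\xi=cr\to\infty$, Lemma 3 gives
Eq.~(\ref{blocks}) with $o(1)$ in place of $C\alpha^{2/5}$. Finally, for $L$
large enough (depending on $g$) we have $E_0\le gL[U_0+o(1)]$. Then
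Eq.~(\ref{loc}) on the whole chain forces $|Y|=m_*$ and uniform integrability,
so the site average of $\av{(\hat\phi_y-m_*s_y)^2}$ tends to zero. This proves
Eq.~(\ref{seg}) with $M=m_*$, and completes (B).

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
CASE & Disordered & Segregated & (Coexisting density)$^2$\\
\hline\hline
$d\ge2$, any $g$ & $\tau\ge0$ & $\tau$ sufficiently negative & $6|\tau|/g$\\
\hline
$d=2$, small $g$ & $\tau\ge-(1-\ep)g/4$ & $\tau\le-(1+\ep)g/4$
& $6|\tau|/g-3/2$\\
\hline
\end{tabular}
\caption{The proved phase diagram of the ADS at half filling, in units with
$\rho=1$. The densities are meant in the sense of Eq.~(\ref{seg}).}
\end{table}

\end{document}
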